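\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\title{Tensor product surfaces and lifted Koszul syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\def\K{\mathbb{K}}
\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\Z{\mathcal{Z}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\syz}{syz}

\begin{document}

\begin{abstract}
A basepoint free four-dimensional space $U$ of forms of bidegree $(a,b)$ on $\P^1\times\P^1$ parameterizes a tensor product surface $X_U\subseteq \P^3$. Weaver proved that a syzygy of bidegree $(0,n)$ on $U$, with $b\geq 2n-1$, gives rise to two or three further syzygies, and that together they determine the implicit equation of $X_U$. We give a short, self-contained proof which treats the three cases of this theorem at once. The additional syzygies are lifts of the Koszul syzygies on three forms. They exist by a dimension count, and their multiples are independent for reasons of degree.
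\end{abstract}

\maketitle

\section{Introduction}

The \textit{implicitization problem} asks for the equations of a variety that is given by a parameterization. It matters in geometric modeling, where surfaces are built from parameterizations but tasks such as testing whether a point lies on a surface call for an equation. Following Sederberg and Chen \cite{SC95}, one tries to write this equation as a determinant whose columns come from syzygies, see e.g.\ \cite{CGZ00}. The approximation complex $\Z$ of Herzog, Simis, and Vasconcelos \cite{HSV82} gives a general framework for this method \cite{Botbol11,BJ03}.

We are concerned with \textit{tensor product surfaces}. Fix an algebraically closed field $\K$ and integers $a,b\geq 1$. In $R=\K[s,t,u,v]$, give $s,t$ bidegree $(1,0)$ and $u,v$ bidegree $(0,1)$. Let $U\subseteq R_{a,b}$ have basis $p_0,p_1,p_2,p_3$, and let $I_U$ be the ideal it generates. We call $U$ \textit{basepoint free} if the $p_i$ do not vanish simultaneously on $\P^1\times\P^1$. They then define a morphism $\phi_U:\P^1\times\P^1\to\P^3$, whose image is denoted by $X_U$.

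Schenck, Seceleanu, and Validashti \cite{SSV14} found that a syzygy of bidegree $(0,1)$ strongly constrains $I_U$ when $(a,b)=(2,1)$. For $a,b\geq2$, Duarte and Schenck \cite{DS16} showed how to obtain the implicit equation of $X_U$ from such a syzygy. Weaver did the same for syzygies of bidegree $(0,2)$ in \cite{Weaver25}, and then for syzygies of bidegree $(0,n)$ in \cite{Weaver26}. To a syzygy $S=\sum_{j=0}^n (c_{0j},\ldots,c_{3j})^Tu^{n-j}v^j$, with $c_{ij}\in\K$, Weaver attaches the subspace
\[
V=\Span\Big\{\sum_{i=0}^3c_{ij}p_i \;:\; 0\leq j\leq n\Big\}\subseteq U.
\]
Our purpose is to give a simpler proof of the main result of \cite{Weaver26}, which consists of Theorems 4.4, 5.11, and 6.8 of that paper and their corollaries.

\begin{mainthm}[Weaver]
Let $U\subseteq R_{a,b}$ be basepoint free, let $S$ be a minimal syzygy of $I_U$ of bidegree $(0,n)$, and suppose that $b\geq 2n-1$. Then $I_U$ has the following further syzygies.
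\begin{enumerate}
\item[(i)] When $\dim V=2$: syzygies $S_1,S_2$, both of bidegree $(a,b-n)$.
\item[(ii)] When $\dim V=3$: syzygies $S_1,S_2,S_3$ of bidegrees $(a,b-n)$, $(a,b-n+\mu)$, $(a,b-\mu)$, for some $\mu\geq1$.
\item[(iii)] When $\dim V=4$: syzygies $S_1,S_2,S_3$ of bidegrees $(a,b-n+\mu_1)$, $(a,b-n+\mu_2)$, $(a,b-\mu_1-\mu_2)$, for some $\mu_1,\mu_2\geq1$.
\end{enumerate}
In all three cases, the module generated by $S$ and the $S_i$ has dimension $2ab$ in bidegree $(2a-1,b-1)$, and it contains every syzygy of that bidegree. These syzygies therefore determine the first differential $d_1$ of $\Z_{2a-1,b-1}$. It is represented by a $2ab\times 2ab$ matrix whose determinant is a power of the implicit equation of $X_U$.
\end{mainthm}

The proof in \cite{Weaver26}, which is the only one we know of, handles the cases separately. For $\dim V=3,4$, it factors a basis of $V$ as $\psi\alpha$, where $\psi$ is the Hilbert--Burch matrix of the entries of $S$. It builds the $S_i$ from one or two further layers of Hilbert--Burch matrices, using coprimality arguments and Sylvester matrices. It then finds the relations among these syzygies through determinantal identities and the Buchsbaum--Eisenbud criterion.

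We keep Weaver's factorization, and the final monomial count, which goes back to \cite{DS16}. We allow $\psi$ to have constant columns, so that $\alpha$ always has three entries and the cases merge. We then \emph{define} $S_i$ to be any vector that $\psi^T$ sends to the $i$th Koszul syzygy of $\alpha$. Weaver's syzygies have this property, as the proof of \cite[6.7]{Weaver26} shows for $\dim V=4$. The new point is that nothing else about them is needed. Such vectors exist by rank and nullity, and applying $\psi^T$ to a relation shows that there is none in bidegree $(2a-1,b-1)$.

Section \ref{prelim} recalls the differential $d_1$ and proves the known facts about its size and determinant. Section \ref{graded} introduces $\psi$ and $\alpha$. Section \ref{main} constructs the $S_i$ and proves the Main Theorem, and Section \ref{open} lists two questions. No result of \cite{Botbol11,DS16,Weaver25,Weaver26} is used in the proof.

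\section{Preliminaries}\label{prelim}

Vectors are columns, and $w\cdot w'=w^Tw'$. We put $p=(p_0,p_1,p_2,p_3)^T$ and $\nu=(2a-1,b-1)$. Note that $\dim R_{i,j}=(i+1)(j+1)$ for all $i,j\geq-1$. In particular, $\dim R_\nu=2ab$.

\subsection{Approximation Complex}
Let $\syz(I_U)=\{w\in R^4: p\cdot w=0\}$, where the bidegree of a syzygy means that of its entries. Let $\K[y]=\K[y_0,y_1,y_2,y_3]$ be the coordinate ring of $\P^3$. The only part of $\Z$ that we need is the first differential of its strand $\Z_\nu$. This is the $\K[y]$-linear map
\[
d_1:\K[y]\otimes_\K\syz(I_U)_\nu\longrightarrow \K[y]\otimes_\K R_\nu,\qquad w\longmapsto y_0w_0+y_1w_1+y_2w_2+y_3w_3.
\]
Bases of $\syz(I_U)_\nu$ and $R_\nu$ turn $d_1$ into a matrix of linear forms in $y$.

\subsection{Multigraded Implicitization}
The two results below are known, and we prove them to keep the paper self-contained. The first goes back to Dixon \cite{Dixon}. Its proof is the standard Koszul argument from the theory of resultants, cf.\ \cite{ESW03,GKZ94}. The second is the basepoint free case of \cite[7.3--7.5]{Botbol11}, which is quoted in \cite{Weaver26}.

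\begin{lemma}\label{dixon}
If $q_1,q_2,q_3\in R_{a,b}$ have no common zero on $\P^1\times\P^1$, then the map $R_\nu^3\to R_{3a-1,2b-1}$ given by $(w_1,w_2,w_3)\mapsto\sum w_iq_i$ is bijective.
\end{lemma}

\begin{proof}
The Koszul complex of the $q_i$ gives an exact sequence of sheaves on $\P^1\times\P^1$,
\[
0\to\O(-1,-b-1)\to\O(a-1,-1)^3\to\O(2a-1,b-1)^3\to\O(3a-1,2b-1)\to0.
\]
All cohomology of $\O_{\P^1}(-1)$ vanishes, so by the K\"unneth formula the same holds for the first two sheaves. It therefore holds for their quotient, which is the kernel of $\O(2a-1,b-1)^3\to\O(3a-1,2b-1)$. Hence this map is bijective on global sections.
\end{proof}

\begin{prop}\label{det}
If $U$ is basepoint free, then $\dim\syz(I_U)_\nu=2ab$. Moreover, $X_U$ is a surface, and up to a nonzero scalar $\det d_1$ is a power of its implicit equation $F$.
\end{prop}

\begin{proof}
The variety $X_U$ is irreducible of dimension at most two. Let $z\in\K^4$ represent any point of $\P^3\setminus X_U$. We claim that the specialization of $d_1$ at $z$,
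\[
\syz(I_U)_\nu\longrightarrow R_\nu,\qquad w\longmapsto z\cdot w,
\]
is bijective. After changing the basis of $U$, and the coordinates of $\P^3$ with it, we may assume that $z=(1,0,0,0)^T$. Then $p_1,p_2,p_3$ have no common zero, since $\phi_U$ would send it to $z$. By Lemma \ref{dixon}, each $w_0\in R_\nu$ satisfies $-w_0p_0=w_1p_1+w_2p_2+w_3p_3$ for exactly one $(w_1,w_2,w_3)\in R_\nu^3$. This proves the claim.

It follows that $\dim\syz(I_U)_\nu=2ab$, and that $\det d_1$ is a form of degree $2ab$ with no zero outside $X_U$. Each of its irreducible factors defines a surface contained in $X_U$, and hence equal to $X_U$.
\end{proof}

The exponent is $\deg\phi_U$, because $(\deg\phi_U)(\deg F)$ is the self-intersection number $2ab$ of $\O(a,b)$.

\section{Graded syzygies of bigraded ideals}\label{graded}

From now on we work under the hypotheses of the Main Theorem.

\begin{set}\label{setting}
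Let $U\subseteq R_{a,b}$ be basepoint free and put $A=\K[u,v]$. Let $S=(g_0,g_1,g_2,g_3)^T\in A_n^4$ be a minimal syzygy of $I_U$, and assume that $b\geq2n-1$.
\end{set}

We use minimality only to know that the $g_i$ have no common factor. This holds whether one asks that $S$ be a minimal generator or that $n$ be least, since a common factor could be divided out of $S$. As the $p_i$ are linearly independent, we have $n\geq1$, so $b\geq n$. For the same reason, $\dim V$ is the rank of the coefficient matrix $(c_{ij})$ of $S$, so
\begin{equation}\label{dimV}
\dim V=\dim\Span\{g_0,g_1,g_2,g_3\}.
\end{equation}

By Hilbert's syzygy theorem, the kernel of a graded map between finitely generated free $A$-modules is free. Thus the kernel of $S^T:A^4\to A$ has a basis of three homogeneous vectors, say of degrees $0\leq m_1\leq m_2\leq m_3$. Let $\psi$ be the $4\times3$ matrix with these columns, so that $\psi^TS=0$. Such a basis is known as a $\mu$-basis, and the formula below for the sum of its degrees is classical \cite{CSC98}.

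\begin{prop}\label{psi}
In Setting \ref{setting}, the following hold.
\begin{enumerate}
\item[(a)] We have $m_1+m_2+m_3=n$, and exactly $4-\dim V$ of the $m_j$ are zero.
\item[(b)] For $d\geq n-1$, the map $\psi^T:A_d^4\to\bigoplus_{j=1}^3A_{d+m_j}$ is surjective.
\item[(c)] We have $p=\psi\alpha$ for a vector $\alpha=(\alpha_1,\alpha_2,\alpha_3)^T$ whose entries $\alpha_j\in R_{a,b-m_j}$ have no common factor.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The $g_i$ have no common zero on $\P^1$, so their ideal in $A$ contains every form of large degree. For $d\gg0$ we therefore have an exact sequence
\[
0\longrightarrow\bigoplus_{j=1}^3A_{d-m_j}\overset{\psi}{\longrightarrow}A_d^4\overset{S^T}{\longrightarrow}A_{d+n}\longrightarrow0,
\]
and comparing dimensions gives $\sum m_j=n$. The columns of $\psi$ of degree zero are a basis for the $\K$-linear relations among the $g_i$. By (\ref{dimV}), there are $4-\dim V$ of them.

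(b) As $\psi$ has rank three, $S$ spans the kernel of $\psi^T$ over the fraction field of $A$. Since the $g_i$ have no common factor, the kernel on $A_d^4$ is $A_{d-n}S$. For $d\geq n-1$, this has dimension $d-n+1$. The image then has dimension
\[
4(d+1)-(d-n+1)=3(d+1)+n,
\]
which by (a) is the dimension of the target.

(c) Expand $p$ in the monomials $s^kt^{a-k}$, with coefficients in $A_b^4$. Since $S\cdot p=0$, each coefficient lies in the kernel of $S^T$, which is the image of $\psi$. This gives $\alpha$. A common factor of the $\alpha_j$ would divide every $p_i$, and its zeros would be basepoints.
\end{proof}

\section{Syzygies for every value of $\dim V$}\label{main}

We now lift the Koszul syzygies of $\alpha$,
\[
K_1=\begin{bmatrix}0\\-\alpha_3\\ \alpha_2\end{bmatrix},\qquad
K_2=\begin{bmatrix}\alpha_3\\0\\-\alpha_1\end{bmatrix},\qquad
K_3=\begin{bmatrix}-\alpha_2\\ \alpha_1\\0\end{bmatrix},
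\]
to syzygies of $I_U$.

\begin{thm}\label{lift}
In Setting \ref{setting}, there are vectors $S_i\in R_{a,b-n+m_i}^4$ such that
\begin{equation}\label{lifteq}
\psi^TS_i=K_i\qquad(i=1,2,3).
\end{equation}
Any such vectors are syzygies of $I_U$ and satisfy $\dim\langle S,S_1,S_2,S_3\rangle_\nu=2ab$.
\end{thm}

\begin{proof}
Fix $i$ and put $d=b-n+m_i$, so that $d\geq n-1$. For $\{i,j,k\}=\{1,2,3\}$, the $j$th entry of $K_i$ is $\pm\alpha_k$, which has bidegree $(a,b-m_k)=(a,d+m_j)$. Applying Proposition \ref{psi}(b) to the coefficient in $K_i$ of each monomial in $s,t$, we obtain $S_i$. It is a syzygy because
\[
p\cdot S_i=(\psi\alpha)\cdot S_i=\alpha\cdot K_i=0.
\]

The space $\langle S,S_1,S_2,S_3\rangle_\nu$ is the image of the map
\begin{equation}\label{span}
R_{2a-1,b-n-1}\oplus\bigoplus_{i=1}^3R_{a-1,n-m_i-1}\longrightarrow R_\nu^4,\qquad (h_0,h_1,h_2,h_3)\longmapsto h_0S+\sum_{i=1}^3h_iS_i.
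\end{equation}
The source has dimension $2a(b-n)+\sum_i a(n-m_i)=2ab$, so it remains to prove that the map is injective.

Suppose that $h_0S+\sum h_iS_i=0$. Applying $\psi^T$ gives $\sum h_iK_i=0$, which says that $h_i\alpha_j=h_j\alpha_i$ for $1\leq i,j\leq3$. As the $\alpha_i$ have no common factor, there is a $\lambda\in R$ with $h_i=\lambda\alpha_i$ for $i=1,2,3$. But in the variables $s,t$, the form $h_i$ has degree $a-1$ and $\alpha_i$ has degree $a$. Hence $h_1=h_2=h_3=0$, and then $h_0=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{psi}(a), according as $\dim V$ is $2$, $3$, or $4$, the triple $(m_1,m_2,m_3)$ has the form
\[
(0,0,n),\qquad(0,\mu,n-\mu),\qquad\text{or}\qquad(\mu_1,\mu_2,n-\mu_1-\mu_2),
\]
with $\mu,\mu_1,\mu_2\geq1$. So the syzygies of Theorem \ref{lift} have the bidegrees listed in (i), (ii), and (iii). In case (i), $S_3$ has bidegree $(a,b)$, so it contributes nothing in bidegree $\nu$ and may be omitted.

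By Theorem \ref{lift} and Proposition \ref{det}, the spaces $\langle S,S_1,S_2,S_3\rangle_\nu\subseteq\syz(I_U)_\nu$ both have dimension $2ab$, so they are equal. The monomial multiples of $S$ and the $S_i$ in (\ref{span}) are thus a basis of $\syz(I_U)_\nu$, and they give a $2ab\times2ab$ matrix for $d_1$. By Proposition \ref{det}, its determinant is a power of the implicit equation.
\end{proof}

\begin{rem}
The construction is explicit: once $\psi$ and $\alpha$ are known, (\ref{lifteq}) is a linear system over $\K$. It also covers the particular syzygies of \cite{Weaver26}. For $\dim V=4$, the matrix $\psi$ and the vector $\alpha$ are those of \cite[6.1, 6.2]{Weaver26}. For $\dim V<4$, in the basis of $U$ chosen there, our $\psi$ has $4-\dim V$ additional unit columns, and the matching entries of $\alpha$ are the generators outside $V$. In each case Weaver's syzygies solve (\ref{lifteq}) up to sign and order, so Theorem \ref{lift} applies to them.
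\end{rem}

\begin{rem}\label{weaker}
The proof uses less than Setting \ref{setting}. The bound on $b$ is needed only for $b-n+m_1\geq n-1$ and $b\geq n$, and the first inequality implies the second because $m_1<n$. In case (iii), the Main Theorem therefore holds under the weaker assumption $b\geq2n-1-\mu_1$. Also, Proposition \ref{psi} and Theorem \ref{lift} require only that the $p_i$ have no common factor, so they remain true when $U$ has finitely many basepoints.
\end{rem}

\begin{ex}
Take $(a,b)=(2,5)$ and $S=(u^3,u^2v,uv^2,v^3)^T$, as in \cite[6.10]{Weaver26}, so that $m_1=m_2=m_3=1$. Let $U$ be spanned by the entries of $p=\psi\alpha$, where
\[
\psi=\begin{bmatrix}-v&0&0\\u&-v&0\\0&u&-v\\0&0&u\end{bmatrix}
\qquad\text{and}\qquad
\alpha=\begin{bmatrix}s^2u^4\\s^2v^4+t^2u^4\\t^2v^4\end{bmatrix}.
\]
At every point of $\P^1\times\P^1$, the matrix $\psi$ is injective and $\alpha\neq0$, so $U$ is basepoint free. Here $\psi^Tw=(uw_1-vw_0,\;uw_2-vw_1,\;uw_3-vw_2)^T$, and (\ref{lifteq}) is solved by
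\[
S_1=\begin{bmatrix}t^2uv^2-s^2u^2v\\t^2v^3-s^2uv^2\\-s^2v^3\\t^2u^3\end{bmatrix},\qquad
S_2=\begin{bmatrix}-t^2v^3\\0\\0\\-s^2u^3\end{bmatrix},\qquad
S_3=\begin{bmatrix}s^2v^3\\-t^2u^3\\s^2u^3-t^2u^2v\\s^2u^2v-t^2uv^2\end{bmatrix}.
\]
In bidegree $\nu=(3,4)$, there are eight monomial multiples of $S$ and four of each $S_i$. They give the twenty columns of $d_1$.
\end{ex}

\section{Open questions}\label{open}

Remark \ref{weaker} suggests two questions. The first is a more specific form of \cite[7.1]{Weaver26}.

\begin{quest}
When $U$ has finitely many basepoints, Theorem \ref{lift} still selects a $2ab\times2ab$ submatrix of a matrix of $d_1$. How does its determinant factor in terms of the implicit equation and the basepoints?
\end{quest}

\begin{quest}
When $b<2n-1-m_1$, Proposition \ref{psi}(b) no longer guarantees that all three Koszul syzygies lift. Which minimal syzygies of $I_U$ are then needed to span $\syz(I_U)_\nu$?
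\end{quest}

\end{document}
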